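\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of the characterization\\ of local functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brouder, Dang, Laurent-Gengoux and Rejzner proved that a smooth functional
on an open subset of $C^\infty(M)$ is local exactly when it is additive and
its gradient is a smooth map into the space of test functions. A short,
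self-contained proof of this theorem is given. It rests on the observation
that the gradients at all fields close to a given one have a common
Lipschitz constant. By splicing two fields with a cutoff function, both the
finite order and the compact support of the density are deduced from this
one bound. The construction of the density does not use the second
derivative of the functional, any structure theorem for distributions, or
Whitney's extension theorem.
\end{abstract}

\section{Motivation}

The action of a field theory is normally the integral of a density that
depends on finitely many derivatives of the field. When observables are
treated as arbitrary smooth functions of the field, as in perturbative
algebraic quantum field theory, one needs to recognize such integrals
without being given the density. Brouder, Dang, Laurent-Gengoux and
Rejzner~\cite{BDLR} solved this problem for the following notion of
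locality. Throughout, $M$ is a paracompact manifold of dimension $d\ge1$
with a smooth positive density $dx$, the fields in $C^\infty(M)$ are real,
and $\bbK$ is $\bbR$ or $\bbC$. The $k$-jet of $\psi$ at $x$ is written
$j^k_x\psi\in J^kM$.

\begin{dfn}\label{def:local}
Let $U\subset C^\infty(M)$ be open. A Bastiani smooth functional
$F:U\to\bbK$ is \emph{local} if each $\varphi\in U$ admits a neighborhood
$V\subset U$, an integer $k$, a smooth function $f$ on an open set
$\calV\subset J^kM$ and a compact set $L\subset M$ with the following
property. For $\varphi+\psi\in V$, the function $x\mapsto f(j^k_x\psi)$ is
defined on $M$, is supported in $L$, and satisfies
\begin{equation}\label{eq:local}
F(\varphi+\psi)=F(\varphi)+\int_M f(j^k_x\psi)\,dx .
\end{equation}
\end{dfn}

The purpose of this paper is to give a simpler proof of their main result
\cite[Theorems~I.2 and~VI.3]{BDLR}.

\begin{thm}\label{thm:main}
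Let $U\subset C^\infty(M)$ be open and let $F:U\to\bbK$ be Bastiani smooth.
Locality of $F$ is equivalent to the conjunction of the following
conditions.
\begin{enumerate}
\item $F$ is additive: if $\supp\varphi_1\cap\supp\varphi_3=\emptyset$ and
the parallelogram $\varphi_2+[0,1]\varphi_1+[0,1]\varphi_3$ lies in $U$,
then
\begin{equation}\label{eq:add}
F(\varphi_1+\varphi_2+\varphi_3)-F(\varphi_2+\varphi_3)
=F(\varphi_1+\varphi_2)-F(\varphi_2).
\end{equation}
\item Each differential $DF_\varphi$ has empty wave front set. That is,
there is a test function $\nabla F_\varphi\in\calD(M)$ such that
$DF_\varphi(h)=\int_M\nabla F_\varphi\,h\,dx$ for all $h\in C^\infty(M)$.
\item The gradient $\nabla F:U\to\calD(M)$ is Bastiani smooth.
\end{enumerate}
\end{thm}

The clause about the parallelogram only fixes the meaning of additivity
when $U$ is not the whole space (see Section~\ref{sec:additivity}).

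The difficulty is to show that $\nabla F_\varphi(x)$ depends on a jet of
$\varphi$ whose order is locally bounded in $\varphi$. Two routes have been
used. The proof in~\cite{BDLR}, which develops an argument of Brunetti,
Fredenhagen and Ribeiro~\cite{BFR}, goes through the second derivative of
$F$. It needs a kernel theorem with parameters, local bounds on the support
and the order of the kernel, Schwartz's description of distributions
carried by the diagonal, the smooth dependence of the resulting
coefficients on the field, and a limit justified by wave front sets
\cite[III.4, III.9, III.11, VI.9, VI.14]{BDLR}. Brunetti and
Moro~\cite{BM}, who work with sections of fiber bundles, obtain their
characterization from the nonlinear Peetre theorem~\cite{Slovak}. The
difficulty then lies in that theorem, whose proof applies Whitney's
extension theorem several times, even in the simplified version of Navarro
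and Sancho~\cite{NS}.

We replace both routes by the following argument, which is
Lemma~\ref{lem:jet}. Since $\nabla F$ is continuous, its values on some
$C^k$ ball have a common Lipschitz constant. If two fields of this ball
have the same $k$-jet at $x$, the ball contains a third field that equals
the first near $x$ and the second outside an arbitrarily small neighborhood
of $x$. By additivity, the gradient at the third field passes from one
gradient to the other across this small neighborhood. The Lipschitz bound
forces the two gradients to agree at $x$.

Several ingredients are borrowed. Splicing two fields and evaluating at
neighboring points is the idea behind the nonlinear Peetre theorem
\cite{Slovak}, \cite[Section~2]{NS}; see \cite{Chrastina,Zajtz} for other
theorems of this kind. The cutoff estimate is the classical one for
distributions supported at a point \cite[Section~2.3]{Hormander}, and it is
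applied to nonlinear maps in \cite[Section~VII]{BDLR}. Smoothness on the
jet bundle is tested on polynomials, as in \cite{NS} and
\cite[Theorem~VII.7]{BDLR}. The density is given by the usual homotopy
formula, as in \cite{BFR,BDLR}. Our contribution is to combine the cutoff
with a uniform Lipschitz bound, so that the spliced fields only have to
stay in a ball, and do not have to converge or to be glued into one smooth
function.

Section~\ref{sec:prelim} fixes the notation and shows that the gradient of
an additive functional depends only on germs. Section~\ref{sec:peetre}
passes from germs to jets. Section~\ref{sec:proof} proves both implications
of the theorem. None of the results just cited is assumed.

\section{Functionals and their gradients}\label{sec:prelim}

\subsection{Fields, test functions and derivatives}

Fix a Riemannian metric on $M$ and a Euclidean metric on each vector bundle
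$J^kM$. The topology of $C^\infty(M)$ is given by the seminorms
\[
\pi_{k,K}(\psi)=\sup_{x\in K}|j^k_x\psi|,\qquad K\subset M\text{ compact}.
\]
The \emph{balls} $\{\pi_{k,K}<r\}$ are open and convex, and they form a
basis of neighborhoods of $0$. The space $\calD(M)$ of $\bbK$-valued test
functions is the locally convex inductive limit of the spaces $\calD(L)$ of
smooth functions supported in a compact set $L$. In particular, the
seminorm
\[
q(v)=\sup_M|dv|
\]
is continuous on $\calD(M)$, because it is continuous on each $\calD(L)$.

A map $G$ from an open subset of $C^\infty(M)$ to a locally convex space is
\emph{Bastiani smooth} if its iterated directional derivatives
$D^nG_\psi(h_1,\dots,h_n)$, $n\ge0$, exist and are jointly continuous in
$(\psi,h_1,\dots,h_n)$. Its restrictions to finite-dimensional affine
subspaces then have continuous partial derivatives of all orders. If the
target is $\calD(M)$, it follows that
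\begin{equation}\label{eq:families}
(a,x)\longmapsto G(\psi+a_1h_1+\dots+a_Nh_N)(x)
\quad\text{is smooth on its domain in }\bbR^N\times M .
\end{equation}
Indeed, in a chart, $(v,x)\mapsto\partial^\alpha v(x)$ is continuous, and
it is linear in $v\in\calD(M)$. Hence the derivatives in $x$ commute with
those in $a$, and all mixed derivatives are continuous.

\subsection{Additivity}\label{sec:additivity}

In \cite[Definition~V.4]{BDLR}, additivity is defined for functionals on
all of $C^\infty(M)$. On a convex set $U$, condition~1 requires
\eqref{eq:add} whenever its four terms are defined. On a general open set,
this last requirement implies condition~1, but a local functional need not
satisfy it.\footnote{Take $x_1\ne x_3$ and
$s(\varphi)=\varphi(x_1)+\varphi(x_3)$. On $U=\{s\ne3/2\}$, the indicator
function of $\{s>3/2\}$ is local, with $f=0$. It violates \eqref{eq:add}
when $\varphi_2=0$ and $\varphi_1,\varphi_3$ have disjoint supports with
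$\varphi_i(x_i)=1$.} This is the reason for the parallelogram.

Following \cite{BDLR}, we call a map $G$ from a set of fields to $\calD(M)$
\emph{Peetre local} if $G(\psi_0)(x)=G(\psi_1)(x)$ whenever $\psi_0=\psi_1$
near $x$.

\begin{lem}\label{lem:germ}
If $F$ satisfies conditions 1 and 2, then $\nabla F$ is Peetre local on
every convex open set $V\subset U$.
\end{lem}

\begin{proof}
Let $\psi_0,\psi_1\in V$ agree on an open set $\Omega$, and let $h$ be a
real test function supported in $\Omega$. For small $t$, additivity applied
to $(\varphi_1,\varphi_2,\varphi_3)=(th,\psi_0,\psi_1-\psi_0)$ gives
\[
F(\psi_1+th)-F(\psi_1)=F(\psi_0+th)-F(\psi_0).
\]
Differentiating at $t=0$, we get
$\int_M(\nabla F_{\psi_1}-\nabla F_{\psi_0})\,h\,dx=0$. So the two
gradients agree on $\Omega$.
\end{proof}

\section{From germs to jets}\label{sec:peetre}

The next lemma is the main step. Its two cases will give the order and the
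support of the density.

\begin{lem}\label{lem:jet}
Let $W$ be a neighborhood of $0$ in $C^\infty(M)$, and let
$G:W\to\calD(M)$ be Peetre local and continuous at $0$. Then there is a
ball $B=\{\pi_{k,K}<r\}\subset W$ such that, for $\psi_0,\psi_1\in B$,
\[
G(\psi_0)(x)=G(\psi_1)(x)\qquad
\text{if }\ j^k_x\psi_0=j^k_x\psi_1\ \text{ or if }\ x\notin K .
\]
\end{lem}

\begin{proof}
By continuity, $q\circ G$ is bounded by a constant $C$ on some ball
$B=\{\pi_{k,K}<r\}\subset W$. Thus $G(\psi)$ is $C$-Lipschitz for every
$\psi\in B$.

Let $\psi_0,\psi_1,x$ be as in the statement. Take coordinates $y$ centered
at $x$, and a smooth real function $\chi$ that is supported in the open
unit ball of $\bbR^d$ and equals $1$ near $0$. For small $\eps>0$ put
\[
h=\psi_1-\psi_0,\qquad h_\eps(y)=\chi(y/\eps)\,h(y),
\]
and extend $h_\eps$ by zero to $M$. Then $\pi_{k,K}(h_\eps)\to0$ as
$\eps\to0$. Indeed, if $x\notin K$, the support of $h_\eps$ eventually
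misses $K$. If $j^k_xh=0$, then $\partial^\beta h(y)=O(|y|^{k+1-|\beta|})$
for $|\beta|\le k$, and Leibniz's rule gives
$\sup|\partial^\alpha h_\eps|=O(\eps^{k+1-|\alpha|})$ for $|\alpha|\le k$.

Hence $\theta_\eps=\psi_0+h_\eps$ belongs to $B$ for small $\eps$. This
field equals $\psi_1$ near $x$, and it equals $\psi_0$ near the point
$x_\eps$ with coordinates $(\eps,0,\dots,0)$. Since $G$ is Peetre local,
\begin{equation}\label{eq:key}
|G(\psi_1)(x)-G(\psi_0)(x_\eps)|
=|G(\theta_\eps)(x)-G(\theta_\eps)(x_\eps)|
\le C\dist(x,x_\eps).
\end{equation}
Now let $\eps\to0$ and use the continuity of the function $G(\psi_0)$.
\end{proof}

The lemma allows us to define a function $g$ on a set of jets by
\begin{equation}\label{eq:g}
\calV=\{j^k_x\psi\;;\;\psi\in B,\ x\in M\},\qquad
g(j^k_x\psi)=G(\psi)(x)\quad(\psi\in B).
\end{equation}

\begin{lem}\label{lem:smooth}
The set $\calV$ is open in $J^kM$. If $G$ is Bastiani smooth on $B$, then
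$g$ is smooth.
\end{lem}

\begin{proof}
Fix $\psi\in B$ and $x_0\in M$. Choose $e_1,\dots,e_N\in C^\infty(M)$ that
coincide, on a coordinate neighborhood $\Omega$ of $x_0$, with the
monomials of degree at most $k$. Their $k$-jets form a basis of each fiber
of $J^kM$ over $\Omega$. Therefore
\[
\Phi(a,x)=j^k_x(\psi+a_1e_1+\dots+a_Ne_N)
\]
is a diffeomorphism from $\bbR^N\times\Omega$ onto $J^kM|_\Omega$. For $a$
near $0$, the field $\psi+\sum a_ie_i$ is in $B$, so that
$\Phi(a,x)\in\calV$ and $g(\Phi(a,x))=G(\psi+\sum a_ie_i)(x)$. Thus $\calV$
contains a neighborhood of $j^k_{x_0}\psi$, on which $g$ is smooth
by~\eqref{eq:families}.
\end{proof}

\section{Characterization of local functionals}\label{sec:proof}

We now prove Theorem~\ref{thm:main}.

\subsection{Necessity of the conditions}\label{sec:necessity}

This implication is the usual Euler--Lagrange computation. Let $F$ be
local, fix $\varphi\in U$, and take $V,k,\calV,f,L$ as in
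Definition~\ref{def:local}, with $V$ open.

\emph{Condition 1.} If $\varphi_1$ and $\varphi_3$ have disjoint supports,
one of $j^k_x\varphi_1$ and $j^k_x\varphi_3$ vanishes at each $x$. For a
parallelogram contained in $V$, identity \eqref{eq:add} therefore holds
pointwise for the integrands in~\eqref{eq:local}. Cut an arbitrary
parallelogram in $U$ into $n^2$ parallelograms with sides $\varphi_1/n$ and
$\varphi_3/n$. By compactness, for large $n$ each piece lies in one of the
neighborhoods $V$. The identities for the pieces add up to~\eqref{eq:add}.

\emph{Condition 2.} Let $\varphi+\psi\in V$. Choose finitely many real test
functions $\rho_i$, each supported in a chart, whose sum is $1$ near $L$.
Since $DF_{\varphi+\psi}$ annihilates the functions that vanish near $L$,
we have $DF_{\varphi+\psi}(h)=\sum_iDF_{\varphi+\psi}(\rho_ih)$. In the
$i$th chart, write $dx=w\,dy$ and let $(y,u_\alpha)$ be the jet
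coordinates. Differentiation under the integral sign and integration by
parts give
\[
DF_{\varphi+\psi}(\rho_ih)=\int_M P_i(\psi)\,h\,dx,\qquad
P_i(\psi)=\frac{\rho_i}{w}\sum_{|\alpha|\le k}(-\partial)^\alpha
\Big(w\,\frac{\partial f}{\partial u_\alpha}(j^k\psi)\Big).
\]
So $\nabla F_{\varphi+\psi}=\sum_iP_i(\psi)$ is a test function.

\emph{Condition 3.} By the chain rule, $P_i(\psi)=b(j^{2k}\psi)$, where $b$
is smooth on an open set of $2k$-jets and vanishes over the complement of
$\supp\rho_i$. As $b(j^{2k}_y(\psi+th))$ is smooth in $(t,y)$, its
difference quotients in $t$ converge in $\calD(\supp\rho_i)$. The same
holds for the derivatives of $b$, so that
\[
D^n(P_i)_\psi(h_1,\dots,h_n)=\sum_{\alpha_1,\dots,\alpha_n}
\frac{\partial^nb}{\partial u_{\alpha_1}\cdots\partial u_{\alpha_n}}
(j^{2k}\psi)\;\partial^{\alpha_1}h_1\cdots\partial^{\alpha_n}h_n .
\]
Each $y$-derivative of the right-hand side is a continuous function of
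finite jets of $\psi,h_1,\dots,h_n$ at $y$. Since $\supp\rho_i$ is compact,
this derivative depends continuously on $(\psi,h_1,\dots,h_n)$ in the
supremum norm. Hence $P_i$ is Bastiani smooth into $\calD(\supp\rho_i)$,
and therefore into $\calD(M)$.

\subsection{Construction of the density}\label{sec:sufficiency}

Assume conditions 1--3 and fix $\varphi\in U$. By Lemma~\ref{lem:germ}, the
smooth map $G(\psi)=\nabla F_{\varphi+\psi}$ is Peetre local on a
neighborhood of $0$. Let $B=\{\pi_{k,K}<r\}$ be given by
Lemma~\ref{lem:jet}. For $\psi\in B$ we have $G(\psi)=G(0)$ outside $K$, so
$G(\psi)$ is supported in the compact set $L=K\cup\supp G(0)$.

By Lemma~\ref{lem:smooth}, formula \eqref{eq:g} defines a smooth function
$g$ on an open set $\calV\subset J^kM$. Since $B$ is a ball,
$t\calV\subset\calV$ for $0\le t\le1$. Writing $u(j^k_x\psi)=\psi(x)$, we
may therefore define a smooth function on $\calV$ by
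\[
f(\xi)=u(\xi)\int_0^1g(t\xi)\,dt .
\]
For $\psi\in B$, the function $x\mapsto f(j^k_x\psi)$ is supported in $L$,
and
\[
F(\varphi+\psi)-F(\varphi)=\int_0^1DF_{\varphi+t\psi}(\psi)\,dt
=\int_0^1\!\!\int_L g(t\,j^k_x\psi)\,\psi(x)\,dx\,dt
=\int_Mf(j^k_x\psi)\,dx .
\]
The integrals can be exchanged because the integrand is continuous on the
compact set $[0,1]\times L$. This is \eqref{eq:local} with $V=\varphi+B$,
and Theorem~\ref{thm:main} is proved.\qed

\subsection{Remarks}

\emph{The role of the second point.} The fields $\theta_\eps$ tend to
$\psi_0$ for the seminorm $\pi_{k,K}$, but in general not in $C^\infty(M)$.
To pass directly to the limit in $G(\theta_\eps)(x)$, in the manner of
\cite[Theorem~VII.5]{BDLR}, one would need continuity with respect to one
fixed seminorm. The definition of continuity on $C^\infty(M)$ does not
supply this, because the seminorm may depend on the required accuracy. It
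does supply a bound on one fixed ball, and the point $x_\eps$ in
\eqref{eq:key} is what makes such a bound sufficient.

\emph{The hypotheses used.} The construction of $f$ uses only two
consequences of condition~3: the function
$\varphi\mapsto\sup_M|d\nabla F_\varphi|$ is locally bounded, and
$\nabla F$ has the finite-dimensional property~\eqref{eq:families}. These
two properties can therefore replace condition~3 in Theorem~\ref{thm:main}.

\emph{The support.} The theorem remains true if the compact set $L$ of
Definition~\ref{def:local} is allowed to depend on $\psi$. In
Section~\ref{sec:necessity}, a fixed $L$ was needed only to know that
$DF_{\varphi+\psi}(h)=0$ when $h$ vanishes near $L$. Every smooth $F$ has
this property for some $L$ and all $\psi$ near $0$. Indeed, continuity of
$DF$ at $(\varphi,0)$ gives $|DF_{\varphi+\psi}(h)|\le1$ for $\psi$ and $h$
in some ball $\{\pi_{m,L}<r\}$, and this ball contains every multiple of a
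function that vanishes near $L$.

\end{document}
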